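\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defnot}[thm]{Definition and Notation}
\newtheorem*{question}{Question}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\hgt}{ht}

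\begin{document}

\title{Homogeneous licci ideals are homogeneously licci}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{linkage, licci ideals, homogeneous liaison, generic links}
\subjclass[2020]{13C40, 14M06, 13A02}

\begin{abstract}
Let $I$ be a homogeneous ideal in a polynomial ring over an infinite field. We prove that if $I$ is in the linkage class of a complete intersection after localizing at the irrelevant maximal ideal, then it can be linked to a complete intersection by regular sequences of forms. Thus the local and the projective meanings of the word licci agree in every codimension. The result holds in any standard graded Cohen-Macaulay algebra over an infinite field. We also prove a moving lemma for chains of links, and deduce that homogeneous linkage of perfect ideals survives every graded specialization which preserves the heights of the two ideals.
\end{abstract}
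\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Linkage has been developed in two parallel settings. In the projective one, which goes back to Ap\'ery \cite{Ap} and Gaeta \cite{Ga}, subschemes of $\mathbb{P}^n$ are linked by complete intersections of hypersurfaces; see \cite{PS,Ra,Mi}. In the local one, whose structure theory is due to Huneke and Ulrich \cite{HU1,HU2}, arbitrary regular sequences in a local ring are allowed. In both, two proper ideals $I$ and $J$ are linked by a regular sequence $\ff$ when $J=(\ff):I$ and $I=(\ff):J$. An ideal of a local ring is \emph{licci} if finitely many links lead from it to a complete intersection. A homogeneous ideal of a graded ring is \emph{homogeneously licci} if this can be done with regular sequences of forms.

Let $R$ be a polynomial ring over an infinite field, with irrelevant maximal ideal $\fm$. A homogeneously licci ideal is clearly licci at $\fm$. The converse is the basic problem in comparing the two theories.

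\begin{question}
If $I\subseteq R$ is homogeneous and $I_\fm$ is licci, is $I$ homogeneously licci?
\end{question}

The answer is known to be positive in height two \cite{Ap,Ga,PS}, for Gorenstein ideals of height three \cite{Wa,MN}, and, by a theorem of Huneke and Ulrich \cite{HU3}, for monomial ideals of finite colength. As far as we know, the question has been open in every height $c\geq3$. The natural attempt is to link by regular sequences of forms of the smallest possible degrees. Huneke, Migliore, Nagel and Ulrich \cite{HMNU} showed that this fails in every height $c\geq 3$, even for ideals which are homogeneously licci. Nor do local and homogeneous linkage classes agree in general: space curves with Rao modules $k\oplus k$ and $k\oplus k(-1)$ lie in different liaison classes, although their cones are in the same linkage class at the vertex \cite{Ra,Na}. For recent work on homogeneous licci ideals we refer to \cite{Ch,HPU,MMM}.

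Our construction has a parallel in the approach to linkage of Dehghani-Zadeh, Dibaei and Sadeghi \cite{DDS}. They attach a link to a \emph{reflexive homomorphism}, that is, an epimorphism whose source belongs to a class of modules closed under duality, and they obtain the linked module by dualizing it. A larger class of sources gives a more flexible notion of linkage. We consider the Koszul complexes on arbitrary sequences of $c$ forms in $I$, which are self-dual whether or not the sequence is regular. In order to work with ideals throughout, we realize the morphism from such a complex to $R/I$ as the fibre at $Y=0$ of a homogeneous reflexive homomorphism over a polynomial ring $R[Y]$. The price is that the variables $Y$ may have degree zero or negative degree. We show that this enlarged homogeneous linkage detects every licci ideal, and that the enlargement creates no new equivalences among ideals of $R$.

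Our first main result answers the question, over any Cohen-Macaulay base (see Corollary \ref{main}). Perfection of $I$ is automatic under either (i) or (ii).

\begin{thm}\label{A}
Let $R$ be a standard graded Cohen-Macaulay algebra over an infinite field, with irrelevant maximal ideal $\fm$. For a proper homogeneous perfect ideal $I$ of height $c$, these conditions are equivalent.
\begin{enumerate}[\rm(i)]
\item $I$ is homogeneously licci.
\item $I_\fm$ is licci.
\item There is a local homomorphism from $R_\fm$ to a Cohen-Macaulay local ring $B$ such that $IB$ is a licci ideal of height $c$.
\end{enumerate}
\end{thm}

Thus one can decide whether an arithmetically Cohen-Macaulay subscheme of $\mathbb{P}^n$ is in the liaison class of a complete intersection in the completed local ring at the vertex, or in any Artinian reduction, or over any extension field. Local criteria for the licci property become statements about projective schemes; Corollary \ref{ade} is an example.

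It is classical that liaison is preserved by a general hyperplane section \cite{Mi}. A special hyperplane may meet two schemes properly and yet contain components of the schemes through which they are linked. Our second main result shows that this does no harm (see Corollary \ref{spec}). For the behaviour of linkage under specialization in local rings, see \cite{HU2}.

\begin{thm}\label{B}
Let $R\to R'$ be a graded homomorphism of standard graded Cohen-Macaulay algebras over an infinite field. Let $I$ and $J$ be perfect ideals of height $c$ in the same homogeneous linkage class of $R$. If $IR'$ and $JR'$ have height $c$, then they are in the same homogeneous linkage class of $R'$.
\end{thm}

Several earlier ideas enter the proofs. Generic links, and the use of degrees to bound what a sequence of links can achieve, are due to Huneke and Ulrich \cite{HU1}. Guerrieri, Ni and Weyman discovered that licci ideals are governed by Weyl groups of $T$-shaped diagrams and by Schubert cells \cite{GNW1,GNW2,GNW3}. They established this in height three and characteristic zero and proposed the extension to all heights. Section 3 is guided by their picture, but does not use their results. The exchange of links in Lemma \ref{exchange} is modelled on the proof of Rao's theorem \cite{Ra}. The reduction to pairs of moves in Section 4 imitates the proof that the chambers opposite a given one in a twin building form a connected set \cite{MR}.

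Section 2 contains the facts on links and generic links that we need. In Section 3 we show that the links which bring a licci ideal closer to a complete intersection form a union of Schubert cells, so that they can be chosen homogeneous after adjoining variables of arbitrary degrees. Section 4 is devoted to the moving lemma, which allows us to trade these variables for variables of positive degrees. Theorems \ref{A} and \ref{B} are deduced in Section 5.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Convention}
All rings are commutative, Noetherian and Cohen-Macaulay, and $k$ is an infinite field. We fix an integer $c\geq2$. This is no loss, since a homogeneous perfect ideal of height at most one is a complete intersection. The unit ideal has infinite height. Gradings are by $\mathbb{Z}$, the zero element is homogeneous of every degree, and $k$ sits in degree zero in a graded $k$-algebra. A \emph{rational point} of a $k$-algebra is a maximal ideal with residue field $k$. For a prime $\fp$ of $A$ we write $\fp[Z]$ for the prime $\fp A[Z]$ of a polynomial ring. Sequences of ring elements are treated as column vectors.

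%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
The material of this section is essentially known from \cite{PS,HU1,HU2}. We include proofs because our rings are not local and the unit ideal is allowed.

\begin{defnot}
An ideal $I$ of a ring $A$ is \emph{$c$-perfect} if $I_\fq$ is perfect of grade $c$ for every prime $\fq\supseteq I$. In particular, $A$ is $c$-perfect. Let $\ff=f_1,\dots,f_c$ be elements of such an ideal with $\hgt(\ff)\geq c$. The ideal $(\ff):I$ is the \emph{link} of $I$ by $\ff$. A \emph{chain} of length $r$ is a list $I_0,\dots,I_r$ of $c$-perfect ideals together with \emph{linking sequences} by which each ideal is a link of the preceding one.
\end{defnot}

For a proper ideal $I$, the map $\phi:A/(\ff)\twoheadrightarrow A/I$ is a reflexive homomorphism in the sense of \cite{DDS}, and the link is defined by the cokernel of $\Ext^c_A(\phi,A)$; compare \cite[Definition 3.4, Theorem 3.5]{DDS}. It will be important that, up to a shift, the module in (ii) below does not depend on $\phi$.

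\begin{lem}\label{link}
Let $I$ be a $c$-perfect ideal of $A$ and let $J$ be its link by $\ff$.
\begin{enumerate}[\rm(i)]
\item $J$ is $c$-perfect and $I=(\ff):J$.
\item $J/(\ff)\cong\Ext^c_A(A/I,A)$. If $A$ is graded and $I,\ff$ are homogeneous, then $J$ is homogeneous and $J/(\ff)\cong\Ext^c_A(A/I,A)(-\sum\deg f_i)$ as graded modules.
\item Let $B$ be an $A$-algebra. If $\hgt IB\geq c$, then $IB$ is $c$-perfect. If $\hgt\ff B\geq c$, then $JB=\ff B:IB$.
\end{enumerate}
\end{lem}
\begin{proof}
The Koszul complex $K$ on $\ff$ resolves $A/(\ff)$. Moreover, $\Ext^i_A(A/I,A)=0$ for $i<c$, and $\ff$ annihilates $A/I$. Dimension shifting gives $\Hom_A(A/I,A/(\ff))\cong\Ext^c_A(A/I,K_c)$, which is (ii).

For (i) and (iii) we may assume that $A$ is local, and that $I\neq A$, since $J=(\ff)$ otherwise. Lift $\phi$ to a map $K\to F$, where $F$ is the minimal free resolution of $A/I$. The mapping cone of the dual map resolves $A/J$, and its last term cancels because $K_0=F_0$. Hence $J$ is $c$-perfect, and it is generated by $\ff$ and the entries of $K_c\to F_c$. Dualizing the inclusion $\Ext^c_A(A/I,A)\to A/(\ff)$ returns $\phi$, so $((\ff):J)/(\ff)=\ker\phi$. This proves (i). If $\hgt IB\geq c$, then $F\otimes_AB$ is acyclic \cite[Theorem 3.5]{BV}. Now (iii) follows from the description of the generators of $J$.
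\end{proof}

\begin{dfn}
A sequence $\ff=f_1,\dots,f_c$ is \emph{strongly regular at} a prime $\fq$ if the number of indices $i$ with $f_i\in\fq$ is at most $\hgt\fq$. It is \emph{strongly regular} if this holds at all primes. By unmixedness, each term is then a nonzerodivisor modulo any set of the other terms. A chain in a graded ring is a \emph{graded chain} if its ideals are homogeneous and its linking sequences are homogeneous and strongly regular.
\end{dfn}

\begin{lem}\label{height}
Let $\ff=f_1,\dots,f_c$ and $\bv=v_1,\dots,v_N$ be sequences in $A$ with $\hgt(\bv)\geq c$.
\begin{enumerate}[\rm(i)]
\item Let $g\in A[Z]$ be a polynomial whose coefficients generate an ideal containing $f_i$, and let $Q$ be a prime of $A[Z]$. If $\ff$ is strongly regular at $Q\cap A$, then the sequence obtained by replacing $f_i$ with $g$ is strongly regular at $Q$.
\item If $X$ is a $c\times N$ matrix of variables, then $X\bv$ is strongly regular in $A[X]$.
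\item If $S\subseteq\{1,\dots,N\}$ has $c$ elements, then the polynomials $v_s+\sum_{j\notin S}X_{sj}v_j$, for $s\in S$, generate an ideal of height at least $c$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $Q$ be a prime of the polynomial ring in question and set $\fq=Q\cap A$.

(i). If $Q\neq\fq[Z]$, then $\hgt Q\geq\hgt\fq+1$, while the count goes up by at most one. If $Q=\fq[Z]$, then $g\in Q$ forces $f_i\in\fq$, so the count does not go up.

(ii). If $(\bv)\subseteq\fq$, then $\hgt Q\geq c$. Otherwise the terms of $X\bv$ become nonzero linear forms in disjoint sets of variables over the residue field of $\fq$. Thus $\hgt Q$ is at least the number of terms in $Q$.

(iii). Suppose that $Q$ contains these polynomials. If $v_j\in\fq$ for all $j\notin S$, then $(\bv)\subseteq\fq$. Otherwise we argue as in (ii).
\end{proof}

\begin{dfn}
Let $I$ be a $c$-perfect ideal of $A$. Set $A_0=A$ and $L_0=I$. Given $L_r\subseteq A_r$, choose generators $\bv$ of $L_r$ and a matrix of new variables $X$ with $c$ rows, and set
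$$A_{r+1}=A_r[X],\qquad L_{r+1}=(X\bv):L_rA_{r+1}.$$
These are the \emph{generic links} of $I$. For a prime $\fp$ of $A$ we put
$$\ell(I,\fp)=\inf\{r\geq0\mid L_r\nsubseteq\fp A_r\}.$$
\end{dfn}

\begin{lem}\label{ell}
The number $\ell(I,\fp)$ is independent of the choices of generators. For an $A$-algebra $B$ and a prime $\fq$ of $B$, it has the following properties.
\begin{enumerate}[\rm(i)]
\item If $\fp B\subseteq\fq$ and there is a chain $IB=I_0,\dots,I_r$ with $I_r\nsubseteq\fq$, then $\ell(I,\fp)\leq r$.
\item If $\fq$ contracts to $\fp$ and $\hgt IB\geq c$, then $\ell(IB,\fq)=\ell(I,\fp)$.
\item If $J$ is a link of $I$, then $\ell(J,\fp)\leq\ell(I,\fp)+1$.
\item For every $r$, the set of primes $\fp$ with $\ell(I,\fp)\leq r$ is open.
\end{enumerate}
\end{lem}
\begin{proof}
We prove (i) for an arbitrary choice of generators. There are $A$-algebra maps $A_j\to B$ with $L_jB=I_j$. Indeed, given the $j$-th map, write the next linking sequence as $M\bv$ with a matrix $M$ over $B$, send $X$ to $M$, and use Lemma \ref{link}(iii). If $L_r\subseteq\fp A_r$, then $I_r\subseteq\fq$, and (i) follows. Applying (i) to the chain formed by a second choice of generic links gives the independence.

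In the situation of (ii), Lemmas \ref{link}(iii) and \ref{height}(ii) show that generic links of $I$ extend to generic links of $IB$. This proves (ii). For (iii), apply (i) to the chain $J,I,L_1,\dots,L_r$, extended to $A_r$. Finally, $L_r\subseteq\fp A_r$ means that $\fp$ contains the coefficients of all elements of $L_r$, which gives (iv).
\end{proof}

\begin{dfn}
Let $\fn$ be a rational point of a $k$-algebra $A$, and let $\bv=v_1,\dots,v_N$ generate a $c$-perfect ideal $I$, where $N\geq c$. Let $E$ be a $c$-dimensional subspace of the space $k^N$ of row vectors. Choose a $c\times N$ matrix $\xi$ over $k$ with row space $E$ and set
$$\lambda_{\bv}(E)=\ell\big((X\bv):IA[X],\ (\fn,X-\xi)\big).$$
\end{dfn}

\begin{lem}\label{lambda}
The number $\lambda_\bv(E)$ is independent of $\xi$. Let $B$ be an $A$-algebra with a rational point $\fn'$ lying over $\fn$.
\begin{enumerate}[\rm(i)]
\item If $M$ is a $c\times N$ matrix over $B$ whose reduction modulo $\fn'$ has row space $E$, and $\hgt(M\bv)\geq c$, then $\lambda_\bv(E)=\ell((M\bv):IB,\fn')$.
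\item If $\hgt IB\geq c$, then $\lambda_\bv$ is unchanged on passing to $(B,\fn')$. If $G\in\GL_N(A)$ has reduction $\overline{G}$ modulo $\fn$, then $\lambda_{G\bv}(E)=\lambda_\bv(E\overline{G})$.
\item If $0<\ell(I,\fn)<\infty$, then the least value of $\lambda_\bv$ is $\ell(I,\fn)-1$. It is attained for all $\xi$ in a nonempty Zariski open set.
\end{enumerate}
\end{lem}
\begin{proof}
Multiplying $M$ on the left by an element of $\GL_c(k)$ does not change the ideal $(M\bv)$, so we may assume that $M$ reduces to $\xi$. Then (i) follows from Lemmas \ref{link}(iii) and \ref{ell}(ii), applied to the map $X\mapsto M$. The independence of $\xi$ and part (ii) follow from (i), with $M=X$ and $M=XG$.

By Lemma \ref{ell}(iv), the primes of $A[X]$ at which $\ell(L_1,-)\leq r$ form an open set. It meets the fibre $\Spec k[X]$ over $\fn$ exactly when it contains $\fn[X]$. Since $\ell(L_1,\fn[X])=\ell(I,\fn)-1$ and $k$ is infinite, (iii) follows.
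\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Linkage with variables of arbitrary degrees}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
By Lemma \ref{lambda}(iii), a general subspace $E$ gives a link which lowers $\ell$. If the generators have different degrees, a general subspace is not graded, and an open set stable under a torus need not contain a fixed point. In this section we overcome this by showing that $\lambda_\bv$ is constant on the Schubert cells of a suitable flag. The flag comes from an auxiliary grading, unrelated to any grading that the given ideal may have.

\begin{defnot}
Fix an integer $p\geq1$ and set $N=c+p$. Let $\delta=(d,a,b)\in\mathbb{Z}^c\times\mathbb{Z}^p\times\mathbb{Z}^p$, and write $|d|=d_1+\dots+d_c$. For a $c$-element subset $S\subseteq\{1,\dots,N\}$ we define $\delta^S=(d',a',b')$ as follows. The vector $d'$ lists the entries of $(d,a)\in\mathbb{Z}^N$ in the positions $S$, the vector $b'$ lists the remaining entries, and
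$$a'_l=b_l+|d'|-|d|\qquad(1\leq l\leq p).$$
Let $\delta_0$ be the triple with $d_1=0$ and all other entries equal to $1$. We denote by $\Delta$ the smallest set of triples which contains $\delta_0$ and is closed under all the operations $\delta\mapsto\delta^S$.
\end{defnot}

\begin{lem}\label{numerical}
If $(d,a,b)\in\Delta$, then the $N$ entries of $(d,a)$ are non-negative and at most one of them is zero.
\end{lem}
\begin{proof}
Let $V=\mathbb{R}^{c+2p}$ have coordinate functions $d_i,a_l,b_l$ and corresponding basis vectors $D_i,A_l,B_l$. Consider the maps $s(x)=x+\alpha_s(x)\beta_s$ of $V$, where $(\alpha_s,\beta_s)$ runs through the pairs
\begin{gather*}
(d_{i+1}-d_i,\ D_i-D_{i+1})\quad(1\leq i<c),\\
(a_{l+1}-a_l,\ A_l-A_{l+1}),\qquad(b_{l+1}-b_l,\ B_l-B_{l+1})\quad(1\leq l<p),\\
\Big(a_1-d_c,\ D_c-A_1+\sum_lB_l\Big),\qquad\Big(b_1-d_c,\ D_c-B_1+\sum_lA_l\Big).
\end{gather*}
One has $\alpha_s(\beta_s)=-2$, and $\alpha_s(\beta_t)=\alpha_t(\beta_s)\in\{0,1\}$ for $s\neq t$. The value is $1$ exactly for consecutive members of the two lists
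\begin{gather*}
d_2-d_1,\ \dots,\ d_c-d_{c-1},\ a_1-d_c,\ a_2-a_1,\ \dots,\ a_p-a_{p-1},\\
d_2-d_1,\ \dots,\ d_c-d_{c-1},\ b_1-d_c,\ b_2-b_1,\ \dots,\ b_p-b_{p-1}.
\end{gather*}
Thus the maps $s$ are involutions, and for $s\ne t$ the product $st$ has order $2$ or $3$ according as the value is $0$ or $1$. So the Coxeter group $W$ of a $T$-shaped tree acts on $V$. The forms $\alpha_s$ are linearly independent, and $W$ acts on their span by its geometric representation.

If $sw$ is longer than $w$, then $\alpha_s\circ w$ is a non-negative combination of the $\alpha_t$ \cite[Theorem 5.4]{Hum}. As $\alpha_t(\delta_0)\geq0$ for all $t$, induction on the length shows that $w\delta_0-\delta_0$ is a non-negative combination of the $\beta_t$ for every $w\in W$. The forms $d_1$ and $d_1+d_2$ are non-negative on every $\beta_t$. Hence
\begin{equation}\tag{\ref{numerical}.1}
d_1\geq0\quad\text{and}\quad d_1+d_2\geq1\quad\text{on the orbit } W\delta_0.
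\end{equation}

The involutions of the first list realize every permutation of the entries of $(d,a)$, and they fix the forms $b_l-|d|$. Therefore $\delta^S$ arises from $\delta$ by applying an element of $W$ and then interchanging $a$ and $b$. This interchange fixes $\delta_0$ and permutes our involutions under conjugation, so it preserves $W\delta_0$. It follows that $\Delta\subseteq W\delta_0$. Since $W$ can move any two entries of $(d,a)$ into the first two positions, (\ref{numerical}.1) gives the assertion.
\end{proof}

\begin{dfn}
A \emph{model of type} $\delta=(d,a,b)\in\Delta$ consists of a graded $k$-algebra $P$, a rational point $\fq$ of $P$, and sequences $\ff,\bh,\bg$ of homogeneous elements with degree vectors $d,a,b$, subject to the following conditions.
\begin{enumerate}[\rm(i)]
\item $\fq$ contains every homogeneous element of positive degree.
\item The ideal $\fa=(\ff,\bh)$ is $c$-perfect, $\hgt(\ff)\geq c$, and $(\ff):\fa=(\ff,\bg)$.
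\item $\ell(\fa,\fq)<\infty$.
\end{enumerate}
The ideal $\fq$ need not be homogeneous. We write $\bv=v_1,\dots,v_N$ for the sequence $\ff,\bh$.

Order the indices $1,\dots,N$ by increasing degree of $v_j$, breaking ties by the index. With respect to this order, every $c$-dimensional subspace $E\subseteq k^N$ has a unique reduced row echelon matrix. Let $S(E)$ be its set of pivots. Every $c$-element set occurs, and the fibres of $E\mapsto S(E)$ are the orbits of a Borel subgroup of $\GL_N(k)$, that is, of the stabilizer of a complete flag in $k^N$.
\end{dfn}

\begin{lem}\label{step}
Consider a model of type $\delta$ and a subspace $E$ with reduced row echelon matrix $(\xi_{sj})$, whose rows are indexed by $S=S(E)$. Adjoin variables $X_{sj}$ of degree $\deg v_s-\deg v_j$, for $s\in S$ and $j\notin S$, and set
$$P'=P[X],\qquad\fq'=(\fq,X_{sj}-\xi_{sj}),\qquad f'_s=v_s+\sum_{j\notin S}X_{sj}v_j,\qquad\fa'=(\ff'):\fa P'.$$
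Then $P',\fq',\ff',\fa'$ belong to a model of type $\delta^S$, and $\ell(\fa',\fq')=\lambda_\bv(E)$.
\end{lem}
\begin{proof}
If $\deg X_{sj}>0$, then $j$ precedes the pivot $s$, so $\xi_{sj}=0$. A term of positive degree in $P'$ either has a coefficient of positive degree or involves a variable of positive degree. In both cases it lies in $\fq'$.

The sequence $\ff'$ is homogeneous, and $\hgt(\ff')\geq c$ by Lemma \ref{height}(iii). Put $\bg'=(v_j)_{j\notin S}$. By Lemma \ref{link}(i), the ideal $\fa'$ is $c$-perfect and $(\ff'):\fa'=\fa P'=(\ff',\bg')$. Write $\delta^S=(d',a',b')$. Applying Lemma \ref{link}(ii) to the two links of $\fa P'$, by $\ff$ and by $\ff'$, gives a graded isomorphism
$$\fa'/(\ff')\cong\big((\ff,\bg)P'/\ff P'\big)(|d|-|d'|).$$
Homogeneous lifts $\bh'$ of the images of $\bg$ have degree vector $a'$ and satisfy $\fa'=(\ff',\bh')$. Finally, $\ell(\fa',\fq')$ is finite by Lemma \ref{ell}(ii), (iii), and it equals $\lambda_\bv(E)$ by Lemma \ref{lambda}(i).
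\end{proof}

\begin{prop}\label{type}
Every model, of type $\delta=(d,a,b)$, has the following properties.
\begin{enumerate}[\rm(i)]
\item $\fa\nsubseteq\fq$ if and only if some entry of $(d,a)$ is zero.
\item $\ell(\fa,\fq)$ depends only on $\delta$.
\item $\lambda_\bv(E)$ depends only on $\delta$ and $S(E)$.
\end{enumerate}
\end{prop}
\begin{proof}
(i). If no entry is zero, then all entries are positive by Lemma \ref{numerical}, and so $\fa\subseteq\fq$. Suppose that the converse fails. Among the models with $\fa\subseteq\fq$ and $\deg v_s=0$ for some $s$, choose one for which $\ell(\fa,\fq)$ is least. By Lemma \ref{numerical}, $s$ is the first index in our order, so it is a pivot of a general subspace. By Lemma \ref{lambda}(iii) we can choose $E$ with $s\in S(E)$ and $\lambda_\bv(E)=\ell(\fa,\fq)-1$.

In the model given by Lemma \ref{step}, the generator $f'_s$ has degree zero and lies in $\fa P'\subseteq\fq'$. The other generators of $\fa'$ have positive degree, again by Lemma \ref{numerical}. Hence $\fa'\subseteq\fq'$, which contradicts the minimality.

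(ii) and (iii). We show by induction on $r$ that the condition $\ell(\fa,\fq)\leq r$ depends only on the type. The case $r=0$ is (i). For $r>0$, Lemma \ref{lambda}(iii) shows that the condition holds exactly when $\fa\nsubseteq\fq$ or $\lambda_\bv(E)\leq r-1$ for some $E$. By Lemma \ref{step} and the induction hypothesis, the last inequality depends only on $\delta^{S(E)}$. This proves (ii), and (iii) follows from Lemma \ref{step}.
\end{proof}

We now remove the grading. The next theorem should be compared with the description of licci ideals of height three by Schubert varieties in \cite{GNW2}.

\begin{thm}\label{borel}
Let $\fn$ be a rational point of a $k$-algebra $A$, and let $I$ be a $c$-perfect ideal with $\ell(I,\fn)<\infty$. For all sufficiently large $N$ and every generating sequence $\bu=u_1,\dots,u_N$ of $I$, the function $\lambda_\bu$ is invariant under a Borel subgroup of $\GL_N(k)$.
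\end{thm}
\begin{proof}
Let $r=\ell(I,\fn)$. Since $k$ is infinite, some rational point of $A_r$ over $\fn$ does not contain $L_r$. By Lemma \ref{lambda}(ii) we may replace $A$ with the local ring of $A_r$ at this point. Reversing the chain of generic links, we obtain a chain $A=I_0,I_1,\dots,I_r=I$. Let $p=N-c$ be so large that each $I_j$ can be generated by $p$ elements. Two generating sequences of length $N$ of an ideal of $A$ differ by an element of $\GL_N(A)$, because each can be transformed into a fixed minimal generating sequence followed by zeros.

We construct, for each $j$, a model and a $k$-algebra map $\psi:P\to A$ with $\psi^{-1}(\fn)=\fq$ and $\fa A=I_j$. For $j=0$ take $P=k$, $\ff=1,0,\dots,0$ and $\bh=\bg=0$, a model of type $\delta_0$.

Suppose that $\psi$ is given for some $j<r$. The sequence linking $I_j$ to $I_{j+1}$ extends to a generating sequence of $I_j$ of length $N$. Hence it has the form $M\psi(\bv)$, where $M$ consists of $c$ rows of an invertible matrix. Let $E$ be the row space of $M$ modulo $\fn$. The submatrix of $M$ with columns in $S(E)$ is invertible. Multiply $M$ on the left by its inverse. This does not change the ideal $(M\psi(\bv))$, and $M$ now reduces to the reduced row echelon matrix of $E$. Take the model of Lemma \ref{step} and extend $\psi$ by sending each new variable to the corresponding entry of $M$. Then $\fn$ contracts to $\fq'$, and $\fa'A=I_{j+1}$ by Lemma \ref{link}(iii).

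For $j=r$ we get $\bu=G\psi(\bv)$ with $G\in\GL_N(A)$. By Lemma \ref{lambda}(ii), $\lambda_\bu(E)=\lambda_\bv(E\overline{G})$, and Proposition \ref{type}(iii) completes the proof.
\end{proof}

\begin{cor}\label{descent}
Let $A$ be a graded $k$-algebra, $\fn$ a homogeneous rational point, and $I$ a homogeneous $c$-perfect ideal with $\ell(I,\fn)<\infty$. There are finitely many variables $Y$, of integer degrees, and a graded chain in $A[Y]$ from $IA[Y]$ to an ideal which is not contained in $(\fn,Y)$.
\end{cor}
\begin{proof}
We use induction on $r=\ell(I,\fn)$, the case $r=0$ being trivial. Let $r>0$. Choose homogeneous generators $u_1,\dots,u_N$ of $I$, of degrees $e_1,\dots,e_N$, with $N$ as large as Theorem \ref{borel} requires. The set
$$U=\{E\mid\lambda_\bu(E)=r-1\}$$
is nonempty by Lemma \ref{lambda}(iii). Its stabilizer $H$ in $\GL_N(k)$ contains a Borel subgroup. Hence $H$ is the stabilizer of a partial flag in $k^N$ \cite[Ch.~IV, \S2.5, Theorem 3]{Bo}.

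For $t\in k^\times$, multiplication by $t^n$ in degree $n$ is an automorphism of $A$. It preserves $\fn$ and sends $\bu$ to $D_t\bu$, where $D_t=\operatorname{diag}(t^{e_1},\dots,t^{e_N})$. By Lemma \ref{lambda}(ii), $D_t\in H$. As $k$ is infinite, the members of the partial flag are graded subspaces for the grading of $k^N$ given by the $e_j$. Refine it to a complete flag spanned by a basis of homogeneous vectors. The Borel subgroup of this flag lies in $H$, and each of its orbits contains a subspace spanned by $c$ of the basis vectors. So $U$ contains a graded subspace $E$.

Let $\xi$ be a matrix whose rows form a homogeneous basis of $E$, of degrees $n_1,\dots,n_c$. Adjoin a $c\times N$ matrix of variables $Y$ with $\deg Y_{ij}=n_i-e_j$. The sequence $(\xi+Y)\bu$ is homogeneous, and it is strongly regular by Lemma \ref{height}(ii). The link $J$ of $IA[Y]$ by this sequence satisfies $\ell(J,(\fn,Y))=\lambda_\bu(E)=r-1$, so the induction hypothesis applies to $J$.
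\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A moving lemma for linkage}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
A variable of negative degree can only be specialized to zero in a standard graded ring, and the linking sequences of Corollary \ref{descent} may then cease to be regular. In this section we move a chain into good position with respect to a given specialization, keeping its ends fixed and adjoining only variables of positive degrees. The main step is to move it off a single prime ideal.

\begin{dfn}
A \emph{frame} over $A$ is a triple $F=(\ff;I_+,I_-)$, where $\ff$ is strongly regular and $I_+,I_-$ are $c$-perfect ideals linked by $\ff$. It is determined by $\ff$ and either ideal. If $B$ is an $A$-algebra in which $\ff$ remains strongly regular, then $F$ extends to a frame $FB$ by Lemma \ref{link}(iii). We then say that $FB$ is \emph{defined}.

A \emph{label} is a pair $\varepsilon=(i,\sigma)$ with $1\leq i\leq c$ and $\sigma\in\{+,-\}$. Two frames are \emph{$\varepsilon$-adjacent} if they have the same ideal $I_\sigma$ and their sequences agree outside position $i$. In particular, every frame is $\varepsilon$-adjacent to itself. A \emph{generic $\varepsilon$-move} of $F$ is obtained by choosing generators $v_1,\dots,v_n$ of $I_\sigma$, replacing $f_i$ with $\sum Z_lv_l$ for new variables $Z_l$, and keeping the ideal $I_\sigma A[Z]$. By Lemma \ref{height}(i) it is a frame over $A[Z]$.
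\end{dfn}

\begin{lem}\label{ratio}
Let $F=(\ff;I,J)$ and $F'=(\ff';I',J)$ be $(j,-)$-adjacent frames, with $j$-th terms $y$ and $y'$. Then $y'I=yI'$ modulo the other $c-1$ terms.
\end{lem}
\begin{proof}
We work modulo those terms, so that $y$ and $y'$ are nonzerodivisors in $J$. Let $g\in I$. Then $y'g\in JI\subseteq(y)$, say $y'g=yg'$. From $yg'J=y'gJ\subseteq(yy')$ we get $g'\in(y'):J=I'$. The other inclusion is symmetric.
\end{proof}

The next definition records which moves suffice to take a frame away from a prime.

\begin{dfn}
Let $F$ be a frame over $A$, let $\fp$ be a prime of $A$, and let $w$ be a word in the labels. We define recursively when $F$ is \emph{$w$-good at} $\fp$. For the empty word this means that no term of its sequence lies in $\fp$. The frame $F$ is $\varepsilon w$-good at $\fp$ if there are an $A$-algebra $B$ and a prime $\fq\supseteq\fp B$ such that $FB$ is defined and is $\varepsilon$-adjacent to a frame which is $w$-good at $\fq$.
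\end{dfn}

Taking $B=A$ shows that a $w$-good frame is $\varepsilon w$-good for every label $\varepsilon$.

\begin{lem}\label{good}
Let $F=(\ff;I_+,I_-)$ be a frame over $A$ and let $\fp$ be a prime of $A$.
\begin{enumerate}[\rm(i)]
\item If $FB$ is defined and is $w$-good at a prime containing $\fp B$, then $F$ is $w$-good at $\fp$.
\item If $F$ is $\varepsilon w$-good at $\fp$, then every generic $\varepsilon$-move of $F$ is $w$-good at $\fp[Z]$.
\end{enumerate}
In the remaining parts, assume that $F$ is $w$-good at $\fp$.
\begin{enumerate}[\rm(i)]\setcounter{enumi}{2}
\item If $B$ is a localization of a polynomial ring over $A$ and $\fp B\neq B$, then $FB$ is $w$-good at $\fp B$.
\item Multiplying a term of $\ff$ by a unit gives a frame which is $w$-good at $\fp$.
\item Let $t\in I_-$ and let $Z$ be one variable. Replacing $f_j$ with $t\pm Zf_j$, and keeping $I_-A[Z]$, gives a frame which is $w$-good at $\fp[Z]$.
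\end{enumerate}
\end{lem}
\begin{proof}
(i). This is clear for the empty word. For other words it follows by composing ring homomorphisms.

(ii). Let $G$ be a $w$-good frame which is $\varepsilon$-adjacent to $FB$, as in the definition. Its new term has the form $\sum z_lv_l$ with $z_l\in B$. The map $A[Z]\to B$ given by $Z_l\mapsto z_l$ carries the generic move to $G$, and (i) applies.

(iii). We use induction on the word, the empty word being clear. Let $F$ be $\varepsilon w'$-good and let $G$ be a generic $\varepsilon$-move of $F$ in new variables $Z$. By (ii) and the induction hypothesis, $GB[Z]$ is $w'$-good at $\fp B[Z]$. It is $\varepsilon$-adjacent to $FB[Z]$, as required.

(iv). Again we use induction. Let $G$ be a $w'$-good frame which is $(i,\sigma)$-adjacent to $FB$. If the $i$-th term is the one being multiplied, then $G$ is still adjacent to the new frame. Otherwise multiply the corresponding term of $G$ by the same unit.

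(v). We do get a frame, by Lemma \ref{height}(i). For the same reason, replacing $f_j$ with $f_j\pm Tt$ gives a frame over $A[T]$. It specializes to $F$ at $T=0$, so it is $w$-good at $\fp[T]$ by (i). By (iii) and (iv), the frame with $j$-th term $t\pm T^{-1}f_j$ is $w$-good at $\fp A[T,T^{-1}]$. Now apply (i) to the map $Z\mapsto T^{-1}$.
\end{proof}

\begin{defnot}\label{graph}
Fix a graded homomorphism $A\to\overline{A}$, a closed subset $\Omega\subseteq\Spec\overline{A}$, and a prime $\fp$ of $A$. Fix also a supply of variables, with infinitely many in each positive degree, and let $Z$ range over its finite subsets. A frame over $A[Z]$ is \emph{admissible} if its sequence and ideals are homogeneous and the image of its sequence is strongly regular at every prime of $\overline{A}[Z]$ that does not lie over $\Omega$.

Let $\Gamma$ be the graph whose vertices are the admissible frames, each identified with its extensions to larger sets $Z$. Two vertices are joined if they are $\varepsilon$-adjacent for some $\varepsilon$. Let $\Gamma_w$ be the induced subgraph on the frames which are $w$-good at $\fp[Z]$. By Lemma \ref{good}(i), (iii), this condition is independent of $Z$. We have $\Gamma_w\subseteq\Gamma_{\varepsilon w}$.

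Generic moves of vertices are always formed from homogeneous generators $v_l$ and unused variables with $\deg Z_l=D-\deg v_l$, where $D$ exceeds every $\deg v_l$. Lemma \ref{height}(i), applied over $\overline{A}$, shows that such moves preserve admissibility. Thus, by Lemma \ref{good}(ii),
\begin{equation}\tag{\ref{graph}.1}
\text{a generic $\varepsilon$-move of a vertex of $\Gamma_{\varepsilon w}$ is a vertex of $\Gamma_w$.}
\end{equation}
\end{defnot}

\begin{lem}\label{same}
Two vertices of $\Gamma$ with the same ideal $I_\sigma$ are connected in $\Gamma$. If they lie in $\Gamma_w$, then they are connected in $\Gamma_w$.
\end{lem}
\begin{proof}
Choose $c$ generic combinations $g_1,\dots,g_c$ of homogeneous generators of $I_\sigma$, in disjoint sets of unused variables. Starting from either vertex, replace the $i$-th term with $g_i$ for $i=1,\dots,c$ in turn. Both paths end at the same frame. Each step is a generic move, so it preserves membership in $\Gamma_w$ by (\ref{graph}.1).
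\end{proof}

The following lemma is the heart of the section.

\begin{lem}\label{exchange}
Let $\varepsilon=(i,+)$, and let $F=(\ff;I,J)$ and $F'=(\ff';I',J)$ be $(j,-)$-adjacent vertices of $\Gamma_{\varepsilon w}$. Then there are generic $\varepsilon$-moves $G$ of $F$ and $G'$ of $F'$ which are connected in $\Gamma_w$.
\end{lem}
\begin{proof}
Let $y$ and $y'$ be the $j$-th terms of $\ff$ and $\ff'$. We suppress polynomial extensions from the notation for ideals.

\textbf{Case (I)}: $i=j$. Let $\be$ be the sequence of the $c-1$ common terms. By Lemma \ref{ratio} there are homogeneous generators $g_1,\dots,g_n$ of $I$ and $g'_1,\dots,g'_n$ of $I'$ with
$$y'g_l\equiv yg'_l\pmod{(\be)},\qquad\deg g'_l-\deg g_l=\deg y'-\deg y.$$
Form the generic moves $G$ and $G'$ with $g=\sum Z_lg_l$ and $g'=\sum Z_lg'_l$, using the same variables. Both lie in $\Gamma_w$ by (\ref{graph}.1). Modulo $(\be)$ the elements $y,y'$ are nonzerodivisors, and so
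$$(g):I=(y'g):y'I=(yg'):yI'=(g'):I'.$$
Hence $G$ and $G'$ are $(j,-)$-adjacent.

\textbf{Case (II)}: $i\neq j$. Let $x$ be the common $i$-th term, and let $\be$ be the sequence of the other $c-2$ common terms. We list the terms of a frame in the order $\be$, position $i$, position $j$. By Lemma \ref{ratio} there are triples $(g_l,g'_l,t_l)$, for $1\leq l\leq n$, such that the $g_l$ generate $I$, the $g'_l$ generate $I'$, and
\begin{equation}\tag{\ref{exchange}.1}
y'g_l-yg'_l\equiv xt_l\pmod{(\be)}.
\end{equation}
We choose them homogeneous, with the three products in (\ref{exchange}.1) of equal degree, and we include
$$(g_1,g'_1,t_1)=(0,x,-y),\qquad(g_2,g'_2,t_2)=(x,0,y').$$
Set $(g,g',t)=\sum Z_l(g_l,g'_l,t_l)$, with unused variables whose positive degrees make $g,g',t$ homogeneous. By (\ref{graph}.1), the generic moves
$$G=(\be,g,y;\,I,K)\quad\text{and}\quad G'=(\be,g',y';\,I',K')$$
lie in $\Gamma_w$. Modulo $(\be)$, the relations (\ref{exchange}.1) give
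$$x(tg_l-t_lg)\equiv y(gg'_l-g'g_l),\qquad x(tg'_l-t_lg')\equiv y'(gg'_l-g'g_l).$$
Since $y$ is a nonzerodivisor modulo $(\be,x)$, there are elements $u_l$ with $gg'_l-g'g_l\equiv xu_l$ modulo $(\be)$. We may take $u_1=g$ and $u_2=-g'$. Cancelling $x$, we obtain
\begin{equation}\tag{\ref{exchange}.2}
tg_l\equiv t_lg+yu_l,\qquad tg'_l\equiv t_lg'+y'u_l\pmod{(\be)}.
\end{equation}
In particular, $t\in(\be,g,y):I=K$, and likewise $t\in K'$.

The frame $G$ does not involve $Z_1$, and $t=t_0-Z_1y$ with $t_0\in K$ free of $Z_1$. Similarly, $G'$ does not involve $Z_2$, and $t=t'_0+Z_2y'$ with $t'_0\in K'$ free of $Z_2$. Hence Lemmas \ref{height}(i) and \ref{good}(v) provide vertices
$$H=(\be,g,t;\,L,K)\quad\text{and}\quad H'=(\be,g',t;\,L',K')$$
of $\Gamma_w$, which are $(j,-)$-adjacent to $G$ and $G'$ respectively.

By Lemma \ref{ratio} and (\ref{exchange}.2), we have $yL=tI=y(u_1,\dots,u_n)$ modulo $(\be,g)$. As $y$ is a nonzerodivisor modulo $(\be,g)$ and $u_1=g$, this gives $L=(\be,u_1,\dots,u_n)$. The same argument modulo $(\be,g')$, with $u_2=-g'$, gives $L'=(\be,u_1,\dots,u_n)$. Therefore $H$ and $H'$ are $(i,+)$-adjacent, and $G,H,H',G'$ is a path in $\Gamma_w$.
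\end{proof}

\begin{prop}\label{connected}
If two vertices of $\Gamma_\emptyset$ are connected in $\Gamma$, then they are connected in $\Gamma_\emptyset$.
\end{prop}
\begin{proof}
Let $F_0,\dots,F_m$ be a path in $\Gamma$ between them, where $F_{l-1}$ and $F_l$ are $\varepsilon_l$-adjacent. Then $F_l$ is $\varepsilon_l\cdots\varepsilon_1$-good, so the whole path lies in $\Gamma_{\varepsilon_m\cdots\varepsilon_1}$. It therefore suffices to show that two vertices of $\Gamma_w$ which are connected in $\Gamma_{\varepsilon w}$ are connected in $\Gamma_w$. By symmetry we may assume that $\varepsilon=(i,+)$.

Let $F$ be a vertex of $\Gamma_{\varepsilon w}$. By (\ref{graph}.1), there are vertices of $\Gamma_w$ with the same ideal $I_+$ as $F$. By Lemma \ref{same}, they all lie in one connected component $\kappa(F)$ of $\Gamma_w$. If $F$ itself lies in $\Gamma_w$, then $\kappa(F)$ is its own component. Adjacent vertices $F,F'$ of $\Gamma_{\varepsilon w}$ satisfy $\kappa(F)=\kappa(F')$. This is clear if they share $I_+$, and otherwise it follows from Lemma \ref{exchange}. Thus $\kappa$ is constant along paths in $\Gamma_{\varepsilon w}$.
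\end{proof}

We can now prove the moving lemma.

\begin{thm}\label{moving}
Let $A\to\overline{A}$ be a graded homomorphism, and let $I,I'$ be ideals of $A$ which are joined by a graded chain. Assume that $I\overline{A}$ and $I'\overline{A}$ have height at least $c$. Then there are finitely many variables $Z$ of positive degrees and a graded chain from $IA[Z]$ to $I'A[Z]$ whose linking sequences remain strongly regular in $\overline{A}[Z]$.
\end{thm}
\begin{proof}
Call a prime of $\overline{A}$ \emph{bad} if some linking sequence of the chain fails to be strongly regular at it. Let $\Omega$ be the closure of the set of bad primes. A bad prime $\fq$ contains $j>\hgt\fq$ terms of one sequence. So it contains a minimal prime of these $j$ terms, which is again bad and has height less than $c$. There are only finitely many such minimal primes, and $\Omega$ is the union of their closures.

If $\Omega$ is empty there is nothing to prove. Otherwise let $h<c$ be the least height of a prime in $\Omega$, and let $m$ be the finite number of primes of height $h$ in $\Omega$. Choose one of them, say $\overline{\fp}$, and let $\fp$ be its contraction to $A$. The hypothesis on heights gives $I\nsubseteq\fp$ and $I'\nsubseteq\fp$.

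Form the graph $\Gamma$ for $\Omega$ and $\fp$. Each link of the chain gives an admissible frame, in which we take the ideal of even index as $I_+$. By Lemma \ref{same} these frames lie in one component of $\Gamma$. This component also contains the frames whose sequences consist of $c$ generic elements of $I$, respectively of $I'$, and these two frames lie in $\Gamma_\emptyset$. By Proposition \ref{connected} they are joined by a path in $\Gamma_\emptyset$. Consecutive frames of a path share an ideal. Hence we obtain a graded chain from $IA[Z]$ to $I'A[Z]$ whose linking sequences belong to admissible frames and have no term in $\fp[Z]$.

Let $\Omega'\subseteq\Spec\overline{A}[Z]$ be the closed set attached to the new chain. By admissibility it lies in the preimage of $\Omega$. It does not contain $\overline{\fp}[Z]$, since every prime of $\Omega'$ contains a term of a linking sequence. The primes in the preimage of $\Omega$ have height at least $h$, and exactly $m$ of them have height $h$. Thus either $\Omega'$ is empty, or $h$ has increased, or $h$ is unchanged and $m$ has decreased. As $h$ stays below $c$, finitely many repetitions, starting with $A[Z]\to\overline{A}[Z]$, lead to a chain without bad primes.
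\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Homogeneous linkage}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
In this section $R$ is a standard graded Cohen-Macaulay $k$-algebra with irrelevant maximal ideal $\fm$. We first remove the variables of positive degrees, and then deduce the results stated in the introduction.

\begin{lem}\label{forms}
Assume that $\dim R\geq c$. Let $Z_1,\dots,Z_m$ be variables of positive degrees $e_1,\dots,e_m$, and let $\fa\subseteq R[Z]$ be an ideal of height at least $c$. For general forms $z_i\in R_{e_i}$, the image of $\fa$ under $Z_i\mapsto z_i$ has height at least $c$ in $R$.
\end{lem}
\begin{proof}
Put $U=\Spec R\setminus\{\fm\}$, and regard $\Sigma=\prod R_{e_i}$ as an affine space over $k$. Since $R_{e_i}$ generates $\fm^{e_i}$, the evaluation map $U\times\Sigma\to U\times\mathbb{A}^m$ is a surjection of vector bundles over $U$. The preimage of $V(\fa)$ therefore has dimension at most $\dim R+\dim\Sigma-c$. Its fibre over a general point of $\Sigma$ is empty or has dimension at most $\dim R-c$. As $R$ is equidimensional and $\hgt\fm\geq c$, the assertion follows.
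\end{proof}

\begin{prop}\label{transfer}
Let $A\to R$ be a graded homomorphism, where $\dim R\geq c$. Let $I,I'$ be ideals of $A$ which are joined by a graded chain, and assume that $IR$ and $I'R$ have height at least $c$. Then $IR$ and $I'R$ are joined by a chain whose ideals and linking sequences are homogeneous.
\end{prop}
\begin{proof}
By Theorem \ref{moving} and Lemma \ref{link}(iii), there is a graded chain from $IR[Z]$ to $I'R[Z]$, where the variables $Z$ have positive degrees. Since $k$ is infinite, Lemma \ref{forms} gives a graded $R$-algebra map $R[Z]\to R$ under which all its linking sequences keep height at least $c$. Apply Lemma \ref{link}(iii) once more.
\end{proof}

\begin{rmk}\label{unit}
Let $I_0,I_1,\dots$ be a chain in $R$ with homogeneous ideals and sequences, where $I_0\neq R$. As long as the ideals are proper, the linking sequences contained in them are regular sequences of forms of positive degrees. If $I_{s+1}$ is the first unit ideal and $\ff$ links $I_s$ to it, then $I_s=(\ff):R=(\ff)$. So a chain which reaches the unit ideal shows that $I_0$ is homogeneously licci.
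\end{rmk}

The next statement contains Theorem \ref{A}.

\begin{cor}\label{main}
For a proper homogeneous perfect ideal $I\subseteq R$ of height $c$, these conditions are equivalent.
\begin{enumerate}[\rm(i)]
\item $I$ is homogeneously licci.
\item $I_\fm$ is licci.
\item $IB$ is licci of height $c$ for some local homomorphism from $R_\fm$ to a Cohen-Macaulay local ring $B$.
\item $\ell(I,\fm)<\infty$.
\end{enumerate}
\end{cor}
\begin{proof}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are clear.

(iii)$\Rightarrow$(iv). A complete intersection is linked to the unit ideal by its own generators. Hence there is a chain from $IB$ to $B$, and Lemma \ref{ell}(i) applies.

(iv)$\Rightarrow$(i). By Corollary \ref{descent}, there is a graded chain in some $R[Y]$ from $IR[Y]$ to an ideal $I'\nsubseteq(\fm,Y)$. Consider the graded map $R[Y]\to R$ with $Y\mapsto0$. The image of $I'$ is a homogeneous ideal not contained in $\fm$, so it equals $R$. Proposition \ref{transfer} gives a chain from $I$ to $R$ with homogeneous ideals and sequences. By Remark \ref{unit}, $I$ is homogeneously licci.
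\end{proof}

Part (ii) of the following result is Theorem \ref{B}.

\begin{cor}\label{spec}
Let $R\to R'$ be a graded homomorphism of standard graded Cohen-Macaulay $k$-algebras. Let $I,J\subseteq R$ be homogeneous perfect ideals of height $c$ such that $IR'$ and $JR'$ have height $c$.
\begin{enumerate}[\rm(i)]
\item $I$ is homogeneously licci if and only if $IR'$ is.
\item If $I$ and $J$ are in the same homogeneous linkage class, then so are $IR'$ and $JR'$.
\end{enumerate}
\end{cor}
\begin{proof}
Part (i) follows from Corollary \ref{main} and Lemma \ref{ell}(ii).

(ii). A regular sequence of forms of positive degrees in $R$ is strongly regular, so $I$ and $J$ are joined by a graded chain. Proposition \ref{transfer} gives a chain from $IR'$ to $JR'$ with homogeneous ideals and sequences. We are done unless it contains the unit ideal. In that case both ideals are homogeneously licci by Remark \ref{unit}, and it remains to recall why two homogeneous complete intersections of height $c$ are in the same class. By prime avoidance one can pass from both to a common complete intersection, changing one generator at a time. Two complete intersections $(\be,y)$ and $(\be,y')$ are linked by $\be,yy'$.
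\end{proof}

\begin{rmk}
If $I$ is a homogeneous ideal in a standard graded Cohen-Macaulay algebra over a finite field and $I_\fm$ is licci, then Corollary \ref{main} applies over the algebraic closure. It shows that $I$ becomes homogeneously licci over a finite extension field. We do not know whether the extension can be avoided.
\end{rmk}

We finish with an example of a local theorem which now has a projective form. Guerrieri, Ni and Weyman \cite{GNW1} proved that a perfect ideal of height three in a regular local $\mathbb{C}$-algebra is licci if it has at most seven generators and type at most two, or at most five generators and type at most four.

\begin{cor}\label{ade}
Let $X\subseteq\mathbb{P}^n_{\mathbb{C}}$ be an arithmetically Cohen-Macaulay subscheme of codimension three. Let $\mu$ be the number of minimal generators of its homogeneous ideal, and let $t$ be its Cohen-Macaulay type. Suppose that $\mu\leq7$ and $t\leq2$, or that $\mu\leq5$ and $t\leq4$. Then $X$ can be linked to a complete intersection by finitely many complete intersections in $\mathbb{P}^n_{\mathbb{C}}$.
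\end{cor}
\begin{proof}
The ideal of $X$ is licci at the vertex by the theorem just quoted, so Corollary \ref{main} applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
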